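\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[scale=.8]{geometry}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tod}{\overset{d}{\longrightarrow}}
\newcommand{\RV}[1]{(\mathrm{RV}_{#1})}

\begin{document}
\title{\bf Limit theorems for the total life and the relative age\\ of renewal processes with infinite mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D_t$ be the length of the renewal interval containing $t$ and $R_t$ the fraction of it that has elapsed. Thorisson asked what becomes of the classical limit theorem for $(R_t,D_t)$ when the mean is infinite. We answer with necessary and sufficient conditions. The relative age $R_t$ converges in law if and only if the truncated mean is regularly varying. The same condition is necessary and sufficient for $g(D_t)/\varphi(t)$ to have a nondegenerate limit for some nondecreasing $g$ and some norming $\varphi$, and all admissible $g$, $\varphi$ and limit laws are identified. In particular, $D_t$ itself can be normed if and only if the tail is regularly varying with index in $(-1,0)$. The two variables are asymptotically independent if and only if the truncated mean is slowly varying. Convergence in total variation is characterized for spread-out laws.
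\end{abstract}

\noindent{\bf Key words.} Renewal processes, Infinite mean, Total life, Relative age, Dynkin--Lamperti theorem, Non-linear renormalization, Regular variation.

\section{Introduction}

Consider a renewal process with inter-arrival law $F$. Denote by $A_t$ the age at time $t$, by $D_t$ the total life, that is the length of the interval in progress, and by $R_t=A_t/D_t$ the relative age. When $F$ is non-arithmetic with finite mean, $(R_t,D_t)$ converges in law to a pair of independent variables. The first is uniform and the second has the size-biased law. If $F$ is spread out, the convergence holds in total variation, see \cite{ThBook}. In his list of open problems \cite{Th}, Thorisson asked what remains of this when the mean is infinite. Is $R_t$ still asymptotically uniform? Is there a function $\varphi$, for instance the truncated mean, such that $D_t/\varphi(t)$ has a nondegenerate limit? What happens to the independence and to the convergence in total variation?

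Limit theorems are available when the tail $\bar F$ is regularly varying with index $-\alpha$. For $0<\alpha<1$, the limit of $(A_t/t,D_t/t)$ goes back to Dynkin \cite{Dy} and Lamperti \cite{La}. For $\alpha=1$, Erickson \cite{Er} found a non-linear renormalization of the age and the residual life. Such renormalizations had been used by Darling \cite{Da} for sums with $\alpha=0$. Blanchet, Glynn and Thorisson \cite{BGTh} showed, for $0<\alpha<1$ and a regularly varying density, that $R_t$ converges to the power $1/\alpha$ of a uniform variable. Angus and Ding \cite{AD} extended this to all regularly varying tails with $0\le\alpha\le1$. In the converse direction, the classical statement \cite[Theorem 8.6.3]{BGT} assumes that the norming is $t$. So does the recent solution of the Dynkin--Lamperti problem by Kevei \cite{Ke}, who proved that $\bar F$ is regularly varying if $\P(D_t>t)$ has a positive limit. To our knowledge, the laws $F$ for which Thorisson's limits exist have not been determined.

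We determine them here, assuming only that the mean is infinite. Let $m(t)=\int_0^t\bar F(x)\dd x$. Our main result, Theorem \ref{thm:total}, deals with all convergences of the form
\begin{equation}\label{eq:main}
g(D_t)/\varphi(t)\tod W\quad\text{as }t\to\infty,
\end{equation}
where $g\geq0$ is nondecreasing, $\varphi>0$ is arbitrary and $W$ is nondegenerate. We prove that \eqref{eq:main} forces $m$ to be regularly varying, and we list all possible triples $(g,\varphi,W)$. The case $g(x)=x$ settles the question on the total life (Corollary \ref{cor:linear}). The difficulty is that $D_t$ need not live on the scale $t$, and that $F$ may behave on some scales like a law with finite mean and on others like a law with a very heavy tail. We also show that $R_t$ converges in law if and only if $m$ is regularly varying, and that convergence of $\E[R_t]$ is already enough (Theorem \ref{thm:age}). The variables $R_t$ and $D_t$ are asymptotically independent if and only if $m$ is slowly varying (Theorem \ref{thm:indep}). Total variation is the subject of Theorem \ref{thm:tv}.

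\textbf{Notation:} A random variable is called nondegenerate if it is finite almost surely and not almost surely constant. The symbol $\tod$ stands for convergence in law, $\cL(Y)$ for the law of $Y$ and $\|\cdot\|$ for the total variation norm. A measure on $[0,\infty)$ and its distribution function are denoted by the same letter. Throughout, $\xi$, $\xi'$ and $\beta_\alpha$ are independent of each other and of the renewal process; $\xi$ and $\xi'$ are uniform on $(0,1)$, and $\beta_\alpha$ has the Beta$(1-\alpha,\alpha)$ law.

Section \ref{sec:prel} contains the known facts that we use and three lemmas on subsequential limits. The results are in Section \ref{sec:res}. The three regimes are described in Section \ref{sec:reg}, the relative age is studied in Section \ref{sec:age} and the total life in Section \ref{sec:total}. Section \ref{sec:tv} concerns spread-out laws.

\section{Preliminaries}\label{sec:prel}

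Let $X,X_1,X_2,\dots$ be i.i.d.\ with law $F$ on $(0,\infty)$ and tail $\bar F(x)=\P(X>x)$. \emph{We always assume that $\E[X]=\infty$.} Thus $m$ is a concave increasing bijection of $[0,\infty)$. Set $S_0=0$, $S_n=X_1+\dots+X_n$, $N_t=\min\{n:S_n>t\}$ and
\[
A_t=t-S_{N_t-1},\qquad D_t=X_{N_t},\qquad R_t=A_t/D_t .
\]
Let $U=\sum_{n\ge0}\cL(S_n)$ be the renewal measure, with $U(t)=0$ for $t<0$. Its atoms have mass at most $1$, and $U(y+z)-U(y)\le U(z)$ for $y,z\geq0$. If $\Phi(\lambda)=1-\E[e^{-\lambda X}]$, the measures $U$ and $m$ have Laplace transforms $1/\Phi(\lambda)$ and $\Phi(\lambda)/\lambda$. Summing over the values of $N_t$ gives, for measurable $\psi\geq0$,
\begin{equation}\label{eq:law}
\E[\psi(A_t,D_t)]=\int_{[0,t]}U(\dd y)\int_{(t-y,\infty)}\psi(t-y,x)F(\dd x).
\end{equation}
In particular, for $z\ge t$ and $0<\rho\le1$,
\begin{equation}\label{eq:law2}
\P(D_t>z)=U(t)\bar F(z),\qquad \P(R_t<\rho,\,D_t\in\dd x)=\big(U(t)-U(t-\rho x)\big)F(\dd x).
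\end{equation}
We put $p(t)=\P(D_t>t)=U(t)\bar F(t)$.

To deal with the atoms of $F$, let $Q(v)=\inf\{x\geq0:\bar F(x)\le v\}$ for $0<v<1$, so that $Q(v)>x$ if and only if $v<\bar F(x)$. We may assume that $X_n=Q(\xi_n)$ with $\xi_n$ i.i.d.\ uniform. Then $D_t=Q(V_t)$ with $V_t=\xi_{N_t}$, and
\begin{equation}\label{eq:H}
H_t(v):=\P(V_t\le v)=\int_{[0,t]}\big(\bar F(t-y)\wedge v\big)U(\dd y),\qquad 0\le v\le1 .
\end{equation}
Hence $H_t$ is continuous and
\begin{equation}\label{eq:H2}
H_t(v)\le vU(t),\quad\text{with equality if } v\le\bar F(t).
\end{equation}

For $\alpha\in[0,1]$ we introduce the condition
\[
\RV{\alpha}\qquad m\text{ is regularly varying at $\infty$ with index }1-\alpha .
\]
No other index is possible, by concavity. By Karamata's Tauberian theorem, $\RV{\alpha}$ holds if and only if $\Phi$ is regularly varying at $0$ with index $\alpha$, and then $U(t)\sim1/(\Gamma(1+\alpha)\Phi(1/t))$. For $\alpha=1$ this reads $U(t)\sim t/m(t)$. For $\alpha<1$, $\RV{\alpha}$ holds if and only if $\bar F$ is regularly varying with index $-\alpha$, and then
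\[
p(t)\to\delta_\alpha:=\frac{\sin\pi\alpha}{\pi\alpha}\qquad(\delta_0:=1).
\]
See \cite[Corollary 8.1.7 and Section 8.6]{BGT}. Recall that $F$ is spread out if some $\cL(S_n)$ has a nonzero absolutely continuous part. The next theorem collects the results we borrow. They are, in this order, \cite[Theorem 8.6.3]{BGT}, the main theorem of Uchiyama \cite{Uc}, \cite[Theorem 4.4.1]{IL} and \cite[Chapter 3, Theorem 6.1]{ThBook}.

\begin{theorem}\label{thm:known}
\begin{itemize}
\item[i)] Under $\RV{\alpha}$ with $0<\alpha<1$, $(A_t/t,D_t/t)$ converges in law. The limit has density $\frac{\alpha\sin\pi\alpha}{\pi}(1-a)^{\alpha-1}x^{-1-\alpha}$ on $\{0<a<x\wedge1\}$.
\item[ii)] Under $\RV{1}$, $m(t)(U(t)-U(t-h))\to h$, where $h$ is the span of $F$ if $F$ is arithmetic and $h=1$ otherwise.
\item[iii)] If $F$ is spread out and $S_n/c_n$ converges in law to a nondegenerate stable variable, then it converges in total variation.
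\item[iv)] If $F$ is spread out, then $\|\cL(S_n+z)-\cL(S_n)\|\to0$ for every real $z$.
\end{itemize}
\end{theorem}

We now look at an arbitrary $F$ along a sequence of scales $t_k\to\infty$. Put $n_k=1/\Phi(1/t_k)$ and
\[
U_k(s)=\frac{U(st_k)}{n_k},\qquad \Pi_k(s)=n_k\bar F(st_k),\qquad M_k(s)=\int_0^s\Pi_k(z)\dd z=\frac{n_k}{t_k}m(st_k).
\]
The function $\phi_k(\lambda)=n_k\Phi(\lambda/t_k)$ is concave and lies between $1\wedge\lambda$ and $1\vee\lambda$. Along a subsequence it therefore converges pointwise to some $\phi$. The measures $U_k$ and $M_k$ have Laplace transforms $1/\phi_k(\lambda)$ and $\phi_k(\lambda)/\lambda$, so by the continuity theorem they converge vaguely on $[0,\infty)$ to measures $\cU$ and $\cM$. Since $M_k$ is concave, $M_k\to\cM$ locally uniformly on $(0,\infty)$ and
\[
\cM(s)=d+\int_0^s\Pi(z)\dd z,
\]
where $d\ge0$, $\Pi\geq0$ is nonincreasing and right-continuous, and $\Pi_k\to\Pi$ at the continuity points of $\Pi$. Thus $\cU$ is the potential measure of a possibly killed subordinator with Laplace exponent $\phi$, drift $d$ and L\'evy tail $\Pi$. We call $(\cU,\cM)$ a \emph{limit point} along $(t_k)$. We set $\Pi(0)=\Pi(0+)$ and, when $\Pi\not\equiv0$,
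\[
r=\sup\{s:\Pi(s)>0\}\in(0,\infty].
\]

\begin{lemma}\label{lem:limit}
Every limit point has the following properties.
\begin{itemize}
\item[i)] For $s>0$, $\int_{[0,s]}\cM(s-y)\,\cU(\dd y)=s$. Hence $\cU(s)>0$, $\cM(s)>0$, and $s/\cU(s)\to d$ as $s\to0$.
\item[ii)] If $\cU(0)=0$, then $\cU$ is continuous and strictly increasing.
\item[iii)] If $\cU(0)>0$, then $d=0$, $\Pi(0)=1/\cU(0)$, and the support of $\cU$ contains that of the measure $-\dd\Pi$ on $(0,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
i) The product of the two Laplace transforms is $1/\lambda$. This gives the identity, and then $d\,\cU(s)\le s\le\cM(s)\cU(s)$.

ii) The inequality $\cU(y+z)-\cU(y)\le\cU(z)$ is inherited from $U$ and gives continuity. The support of a potential measure is stable under addition. Here it contains arbitrarily small positive numbers, so it is $[0,\infty)$.

iii) We have $\cU(0)=1/\phi(\infty)$, and $\phi(\infty)$ equals $\infty$ if $d>0$ and $\Pi(0)$ if $d=0$. When it is finite, expanding $1/\phi$ in a geometric series yields $\cU=\sum_{j\ge0}\Pi(0)^{-j-1}(-\dd\Pi)^{*j}$.
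\end{proof}

The limit counterpart of \eqref{eq:H} is
\[
\cH_s(u)=\int_{[0,s]}\big(\Pi(s-y)\wedge u\big)\,\cU(\dd y),\qquad s>0,\ u\ge0,
\]
which is continuous and concave in $u$. No local renewal theorem is at hand for a general $F$, so we integrate in time.

\begin{lemma}\label{lem:int}
Consider a limit point along $(t_k)$ and numbers $u_k\in[0,n_k]$.
\begin{itemize}
\item[i)] If $u_k\to u<\infty$, then $\int_0^sH_{\sigma t_k}(u_k/n_k)\dd\sigma\to\int_0^s\cH_\sigma(u)\dd\sigma$ for all $s>0$.
\item[ii)] If $u_k\to\infty$, there are $d'\ge0$ and a subsequence along which $\int_0^s\big(1-H_{\sigma t_k}(u_k/n_k)\big)\dd\sigma\to d'\,\cU(s)$ at every continuity point $s>0$ of $\cU$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:H}, the equality $H_t(1)=1$ and Fubini's theorem, the two integrals are respectively
\[
\int_0^s(\Pi_k(z)\wedge u_k)U_k(s-z)\dd z\quad\text{and}\quad\int_0^s(\Pi_k(z)-u_k)^+U_k(s-z)\dd z .
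\]
Dominated convergence gives i). In case ii), for every $\varepsilon\in(0,1)$ the measure $(\Pi_k(z)-u_k)^+\dd z$ is eventually carried by $[0,\varepsilon]$, and its mass is then at most $M_k(1)$. It suffices to choose a subsequence along which this mass converges.
\end{proof}

Our converse arguments will identify the limit points only up to a truncation of the jumps. The following lemma removes the truncation. It also excludes an alternation between two regimes.

\begin{lemma}\label{lem:glue}
Let $\alpha\in[0,1)$. Assume that every limit point with $\Pi\not\equiv0$ satisfies $\cM(s)=c\,(s\wedge r)^{1-\alpha}$, where $c>0$ and $r\in(0,\infty]$ may depend on the limit point. Then either $\RV{\alpha}$ or $\RV{1}$ holds.
\end{lemma}

\begin{proof}
The function $\varrho(t)=m(2t)/m(t)$ is continuous. For a limit point along $(t_k)$, $\varrho(st_k)$ converges locally uniformly to $\varrho_*(s)=\cM(2s)/\cM(s)$. If $\Pi\equiv0$, then $\varrho_*\equiv1$. Otherwise $\varrho_*(s)$ equals $2^{1-\alpha}$ for $s\le r/2$, $(r/s)^{1-\alpha}$ for $r/2\le s\le r$, and $1$ for $s\ge r$. In all cases $\varrho_*$ is nonincreasing with values in $[1,2^{1-\alpha}]$, and
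\begin{equation}\label{eq:onesided}
\varrho_*(1)>1\quad\Longrightarrow\quad\varrho_*(1/2)=2^{1-\alpha}.
\end{equation}
Suppose that $\liminf\varrho<\ell_1<\ell_2<\limsup\varrho$, so that $1<\ell_2<2^{1-\alpha}$. Choose $t_k'\to\infty$ with $\varrho(t_k')=\ell_1$, let $t_k$ be the first time after $t_k'$ at which $\varrho=\ell_2$, and extract a limit point along $(t_k)$. Then $\varrho_*\ge\varrho_*(1)=\ell_2$ on $[1/2,1]$. Hence $t_k'<t_k/2$ for large $k$, and so $\varrho_*(1/2)\le\ell_2$. This contradicts \eqref{eq:onesided}.

Therefore $\varrho$ has a limit $\ell$, and $\varrho_*\equiv\ell$ for every limit point. If $\ell=1$, the monotone function $m$ is slowly varying. If $\ell>1$, every limit point has $\Pi\not\equiv0$ and $r=\infty$, so $m(st)/m(t)\to s^{1-\alpha}$.
\end{proof}

\section{Results}\label{sec:res}

\subsection{The three regimes}\label{sec:reg}

We begin with the direct statements. They are essentially known when $\bar F$ is regularly varying, see \cite{AD,BGTh,Er}. We need them in joint form, and under $\RV{1}$, which does not imply that $\bar F$ is regularly varying.

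\begin{proposition}\label{prop:direct}
Assume $\RV{\alpha}$ and let $t\to\infty$.
\begin{itemize}
\item[i)] If $\alpha=0$, then $(R_t,U(t)V_t)\tod(0,\xi)$ and $\P(A_t\ge t/2)\to1$.
\item[ii)] If $0<\alpha<1$, then $(R_t,D_t/t)\tod(\xi^{1/\alpha},\beta_\alpha\xi^{-1/\alpha})$.
\item[iii)] If $\alpha=1$, then $(R_t,m(D_t)/m(t))\tod(\xi,\xi')$.
\end{itemize}
\end{proposition}

\begin{proof}
i) By \eqref{eq:H2}, $H_t(w/U(t))=w$ for $w\le p(t)$, and $p(t)\to1$. For every $K\ge1$, $\P(D_t>Kt)=U(t)\bar F(Kt)\to1$, so $R_t\le t/D_t$ tends to $0$ in probability. By \eqref{eq:law}, $\P(A_t\ge t/2)\ge U(t/2)\bar F(t)\to1$.

ii) The substitution $\rho=a/x$ turns the density in Theorem \ref{thm:known}-i) into $\frac{\sin\pi\alpha}{\pi}a^{-\alpha}(1-a)^{\alpha-1}\cdot\alpha\rho^{\alpha-1}$ on $(0,1)^2$.

iii) By Theorem \ref{thm:known}-ii) and slow variation, there is $\varepsilon_t\to0$ such that
\begin{equation}\label{eq:black}
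\big|m(t)(U(y)-U(y-h))-h\big|\le\varepsilon_th,\qquad t/2\le y\le t.
\end{equation}
Summing over consecutive intervals, we get for large $t$ and $0\le x\le t/2$
\[
(1-\varepsilon_t)(x-h)\le m(t)\big(U(t)-U(t-x)\big)\le(1+\varepsilon_t)(x+h).
\]
Moreover $y\bar F(y)\le2(m(y)-m(y/2))=o(m(y))$, so that
\begin{equation}\label{eq:trunc}
\int_{(0,y]}xF(\dd x)=m(y)-y\bar F(y)\sim m(y)\quad\text{as }y\to\infty .
\end{equation}
Fix $\rho,w\in(0,1)$ and let $y_t=m^{-1}(wm(t))$. Then $y_t\to\infty$, and $y_t\le t/2$ for large $t$. By \eqref{eq:law2},
\[
\P(R_t<\rho,\,D_t\le y_t)=\frac{\rho+o(1)}{m(t)}\int_{(0,y_t]}xF(\dd x)+o(1)\longrightarrow\rho w.\qedhere
\]
\end{proof}

\subsection{Limits in law for the relative age}\label{sec:age}

\begin{theorem}\label{thm:age}
The following are equivalent.
\begin{itemize}
\item[i)] $R_t$ converges in law as $t\to\infty$.
\item[ii)] $\E[R_t]$ converges as $t\to\infty$.
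\item[iii)] $\RV{\alpha}$ holds for some $\alpha\in[0,1]$.
\end{itemize}
The limit is then $\xi^{1/\alpha}$, to be read as $0$ if $\alpha=0$. In particular, $R_t$ is asymptotically uniform if and only if $m$ is slowly varying.
\end{theorem}

\begin{proof}
In view of Proposition \ref{prop:direct}, we only have to derive iii) from ii). For $z\geq0$ we have $\int_0^\infty\lambda e^{-\lambda t}U(t-z)\dd t=e^{-\lambda z}/\Phi(\lambda)$. Thus \eqref{eq:law2} gives
\[
\int_0^\infty\lambda e^{-\lambda t}\,\P(R_t<\rho)\dd t=\frac{\Phi(\rho\lambda)}{\Phi(\lambda)},\qquad0<\rho\le1 .
\]
Let $I(\lambda)=\int_0^\lambda\Phi(q)\dd q$. Integrating in $\rho$,
\[
\int_0^\infty\lambda e^{-\lambda t}\big(1-\E[R_t]\big)\dd t=\frac{I(\lambda)}{\lambda I'(\lambda)}.
\]
The right-hand side lies in $[1/2,1]$ since $\Phi$ is concave and increasing. Under ii) it converges as $\lambda\to0$, say to $1/(1+\alpha)$ with $\alpha\in[0,1]$. Integrating $I'/I$ shows that $I$ is regularly varying at $0$ with index $1+\alpha$. Hence $\Phi(\lambda)\sim(1+\alpha)I(\lambda)/\lambda$ is regularly varying with index $\alpha$.
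\end{proof}

The question of independence can be put without any norming. Let
\[
\Delta_t=\sup_{\rho,\,y}\big|\P(R_t\le\rho,\,D_t\le y)-\P(R_t\le\rho)\,\P(D_t\le y)\big|.
\]
This quantity does not change if either event is replaced by its complement.

\begin{theorem}\label{thm:indep}
One has $\Delta_t\to0$ as $t\to\infty$ if and only if $m$ is slowly varying.
\end{theorem}

\begin{proof}
If $m$ is slowly varying, the limit in Proposition \ref{prop:direct}-iii) has a continuous distribution function. The joint distribution functions therefore converge uniformly, and $\Delta_t\to0$.

Assume now that $\Delta_t\to0$, and consider a limit point along $(t_k)$ with $\Pi\not\equiv0$. Let $\rho\in(0,1)$ and $0<\sigma<\rho r$. The event $\{D_{\sigma t_k}>\sigma t_k/\rho\}$ has probability $U_k(\sigma)\Pi_k(\sigma/\rho)$, which is bounded away from $0$. It is disjoint from $\{R_{\sigma t_k}>\rho\}$. Hence $\P(R_{\sigma t_k}>\rho)\to0$. On the other hand, by \eqref{eq:law}, for $0<a<s<\rho r$,
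\[
\int_0^s\P(R_{\sigma t_k}>\rho)\dd\sigma=\int_0^s\big(\Pi_k(z)-\Pi_k(z/\rho)\big)U_k(s-z)\dd z\ge U_k(s-a)\big(M_k(a)-\rho M_k(a/\rho)\big)\geq0.
\]
It follows that $\cM(\rho x)=\rho\cM(x)$ for all $x\in(0,r)$ and $\rho\in(0,1)$, that is $\cM(s)=c\,(s\wedge r)$. By Lemma \ref{lem:glue}, either $\RV{0}$ or $\RV{1}$ holds.

Suppose that $\RV{0}$ holds. Since $\bar F(Q(v))\le v<\bar F(Q(v)/2)$, we have
\begin{equation}\label{eq:FQ}
\bar F(Q(v))\sim v\quad\text{as }v\to0.
\end{equation}
Let $y_t=Q(1/(2U(t)))$. Then $y_t/t\to\infty$, and by \eqref{eq:law2} both $\P(D_t>y_t)$ and $\P(D_t>y_t/3)$ tend to $1/2$. Moreover
\[
\{D_t>y_t\}\subset\{R_t\le t/y_t\}\subset\{D_t>y_t/3\}\cup\{A_t<t/2\}.
\]
By Proposition \ref{prop:direct}-i), $\liminf\Delta_t\ge1/4$, a contradiction.
\end{proof}

\subsection{Linear and non-linear renormalizations of the total life}\label{sec:total}

Given a nondecreasing function $g:(0,\infty)\to[0,\infty)$, define $g_\alpha$, $\kappa_\alpha$ and $Z_\alpha$ as follows.
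\[
\begin{array}{c|ccc}
 & g_\alpha(y) & \kappa_\alpha(t) & Z_\alpha\\ \hline
\alpha=0 & g(Q(1/y)) & 1/\Phi(1/t) & 1/\xi\\
0<\alpha<1 & g(y) & t & \beta_\alpha\xi^{-1/\alpha}\\
\alpha=1 & g(m^{-1}(y)) & m(t) & \xi'
\end{array}
\]

\begin{theorem}\label{thm:total}
Let $g:(0,\infty)\to[0,\infty)$ be nondecreasing. The following are equivalent.
\begin{itemize}
\item[i)] There is a positive function $\varphi$ such that $g(D_t)/\varphi(t)$ converges in law, as $t\to\infty$, to a nondegenerate variable $W$.
\item[ii)] $\RV{\alpha}$ holds for some $\alpha\in[0,1]$, and $g_\alpha$ is regularly varying at $\infty$ with some index $\gamma>0$.
\end{itemize}
In that case there is $c>0$ such that $\varphi(t)\sim c\,g_\alpha(\kappa_\alpha(t))$, and $W$ has the law of $Z_\alpha^\gamma/c$.
\end{theorem}

\begin{corollary}\label{cor:linear}
There is a positive function $\varphi$ such that $D_t/\varphi(t)$ has a nondegenerate limit in law if and only if $\bar F$ is regularly varying with index $-\alpha$ for some $\alpha\in(0,1)$. Then $\varphi(t)\sim ct$ for some $c>0$. In particular, $D_t/m(t)$ never has a nondegenerate limit.
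\end{corollary}

\begin{remark}
i) No regularity is asked of $\varphi$, and $W$ is allowed a priori to have atoms, even at $0$. Centrings $\ell(D_t)-b(t)$ with $\ell$ nondecreasing are covered by taking $g=e^{\ell}$.

ii) Each regime has an admissible $g$: take $1/\bar F$ if $\alpha=0$, see \eqref{eq:FQ}, the identity if $0<\alpha<1$, and $m$ if $\alpha=1$. So some nondecreasing function of the total life can be normed if and only if the relative age converges in law.
\end{remark}

\begin{example}
Let $\bar F(x)=x^{-1/2}\exp(\frac14\sin\ln x)$ for $x\ge1$. This law has a density. Since $m(x)$ is of order $x^{1/2}$ and $\bar F$ is not regularly varying, no condition $\RV{\alpha}$ holds. Hence $R_t$ does not converge in law, and \eqref{eq:main} fails for all $g$ and $\varphi$.
\end{example}

The proofs use quantiles. For a nonnegative variable $W$, let $\chi(w)=\inf\{x\geq0:\P(W>x)\le w\}$, $0<w<1$. This function is nonincreasing and right-continuous, and $\chi(\xi)$ has the law of $W$. If $W$ is nondegenerate, then $\chi>0$ near $0$. Suppose that $W_k\tod W$ and that $\chi$ is continuous at $w$. By the portmanteau theorem, for any numbers $x_k$,
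\begin{equation}\label{eq:quant}
\liminf\P(W_k\ge x_k)\ge w\ \text{ and }\ \liminf\P(W_k\le x_k)\ge1-w\quad\Longrightarrow\quad x_k\to\chi(w).
\end{equation}
The main part of Theorem \ref{thm:total} is the next statement.

\begin{proposition}\label{prop:nec}
If i) of Theorem \ref{thm:total} holds, then $m$ is regularly varying.
\end{proposition}

\begin{proof}
We check the hypothesis of Lemma \ref{lem:glue}. We may assume that some limit point has $\Pi\not\equiv0$. Since $p(st_k)=U_k(s)\Pi_k(s)$, this implies
\[
\bar p:=\limsup_{t\to\infty}p(t)\in(0,1].
\]
The function $f=g\circ Q$ is nonincreasing and $g(D_t)=f(V_t)$. By \eqref{eq:quant}, for any $t_k\to\infty$ and any continuity point $w$ of $\chi$,
\begin{equation}\label{eq:quant2}
H_{t_k}(v_k)\to w\quad\Longrightarrow\quad f(v_k)/\varphi(t_k)\to\chi(w).
\end{equation}

Step 1: We show that $\chi(w)=Cw^{-\gamma}$ on $(0,\bar p)$ for some $C>0$ and $\gamma\ge0$. Choose $t_k\to\infty$ with $p(t_k)\to\bar p$. Fix $c\in(0,1)$ and let $t_k'=\inf\{t:U(t)\ge cU(t_k)\}\le t_k$. Then $t'_k\to\infty$, and $U(t_k')/U(t_k)\to c$ because the atoms of $U$ are bounded. Let $0<w<\bar p$ and $v_k=w/U(t_k)$. For large $k$ we have $v_k\le\bar F(t_k)\le\bar F(t_k')$. By \eqref{eq:H2}, $H_{t_k}(v_k)=w$ and $H_{t_k'}(v_k)\to cw$. So, for all but countably many $w<\bar p$,
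\[
f(v_k)/\varphi(t_k)\to\chi(w)\quad\text{and}\quad f(v_k)/\varphi(t_k')\to\chi(cw).
\]
For small $w$ both limits are positive. Hence $\varphi(t_k)/\varphi(t_k')$ converges to some $K(c)\in[1,\infty)$. Consequently $\chi(cw)=K(c)\chi(w)$ for all but countably many $w<\bar p$, and then for all of them by right-continuity. The function $K$ is thus monotone and multiplicative, so $K(c)=c^{-\gamma}$ with $\gamma\ge0$. The claim follows. Multiplying $\varphi$ by a constant, we assume that $C=1$.

Step 2: From now on we fix an arbitrary limit point with $\Pi\not\equiv0$, and $(t_k)$ denotes its sequence. Let $\cS$ be the set of $s\in(0,r)$ at which $\cU$ and $\Pi$ are continuous. For $s\in\cS$ we have $\cU(s)\Pi(s)=\lim p(st_k)\le\bar p$. Letting $s\to0$ and using Lemma \ref{lem:limit}-iii),
\begin{equation}\label{eq:pbar}
\cU(0)>0\quad\Longrightarrow\quad\bar p=1 .
\end{equation}
If $s\in\cS$ and $0<u<\Pi(s)$, then for large $k$, $H_{st_k}(u/n_k)=uU_k(s)$, which tends to $u\,\cU(s)<\bar p$. By \eqref{eq:quant2} and Step 1,
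\[
f(u/n_k)/\varphi(st_k)\to(u\,\cU(s))^{-\gamma}.
\]
Any two points of $\cS$ can be used with the same $u$. Fixing $s_0\in\cS$ and setting $\varphi_k=\varphi(s_0t_k)\,\cU(s_0)^{-\gamma}$, we obtain
\begin{equation}\label{eq:norm}
\frac{\varphi(st_k)}{\varphi_k}\to\cU(s)^\gamma\quad(s\in\cS),\qquad\frac{f(u/n_k)}{\varphi_k}\to u^{-\gamma}\quad(0<u<\Pi(0)).
\end{equation}
For $x>0$, let $u_k(x)/n_k$ be the length of the interval $\{v\in(0,1):f(v)>\varphi_k/x\}$. Note that $u_k(x)$ is nondecreasing in $x$. Put $G(y)=\P(W>1/y)$. By \eqref{eq:norm},
\begin{equation}\label{eq:key}
H_{st_k}\big(u_k(x)/n_k\big)=\P\big(g(D_{st_k})>\varphi_k/x\big)\longrightarrow G\big(x\,\cU(s)^\gamma\big)
\end{equation}
whenever $s\in\cS$ and $G$ is continuous at $x\,\cU(s)^\gamma$.

Step 3: We show that $\gamma>0$. Suppose that $\gamma=0$. Since $W$ is not constant, $\bar p<1$, and so $\cU(0)=0$ by \eqref{eq:pbar}. Choose a continuity point $x$ of $G$ with $\theta=G(x)\in(0,1)$. By \eqref{eq:key} and \eqref{eq:H2}, $\theta\le\cU(s)\liminf u_k(x)$ for every $s\in\cS$. Hence $u_k(x)\to\infty$. Integrating \eqref{eq:key} and applying Lemma \ref{lem:int}-ii), we get $(1-\theta)s=d'\,\cU(s)$ for $s<r$. By Lemma \ref{lem:limit}-i), $d>0$, $\cU(s)=s/d$ on $(0,r)$, and $d^{-1}\int_0^s\cM(y)\dd y=s$ there. This is impossible, because $\cM(y)>d$ for $y>0$.

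Replacing $g$, $\varphi$ and $W$ by their powers $1/\gamma$, we assume from now on that $\gamma=1$. By Step 1, $G(y)=y$ for $y<\bar p$. Set
\[
\delta=\sup\{z>0:G(y)=y\text{ for all }y\le z\}\in[\bar p,1].
\]
This number does not depend on the limit point.

Step 4: Assume that $\cU(0)=0$. We claim that, for almost every $s\in(0,r)$,
\begin{equation}\label{eq:rigid}
\cH_s(x)=G(x\,\cU(s))\quad\text{for all }x>0 .
\end{equation}
Fix $x>0$. Since $\cU$ is strictly increasing, \eqref{eq:key} holds for all but countably many $s<r$. Suppose that $u_k(x)\to\infty$ along a subsequence. Then so does $u_k(2x)$, and Lemma \ref{lem:int}-ii) provides $d_1,d_2\geq0$ such that
\[
\int_0^s\big(1-G(jx\,\cU(\sigma))\big)\dd\sigma=d_j\,\cU(s),\qquad 0<s<r,\quad j=1,2.
\]
Both integrals are equivalent to $s$ as $s\to0$, so $d_1=d_2$. This is absurd, since $G(x\,\cU(\sigma))<G(2x\,\cU(\sigma))$ for small $\sigma$. The sequence $(u_k(x))$ is therefore bounded.

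Let $u$ be one of its accumulation points. By \eqref{eq:key} and Lemma \ref{lem:int}-i), $\cH_s(u)=G(x\,\cU(s))$ for almost every $s<r$. We have $\Pi(s)\wedge u\le\cH_s(u)/\cU(s)\le\Pi(0)\wedge u$, so letting $s\to0$ gives $\Pi(0)\wedge u=x$. As $x$ is arbitrary, $\Pi(0)=\infty$, and then $u=x$. Thus, for almost every $s$, the equality in \eqref{eq:rigid} holds for all rational $x$. It extends to all $x$, because the left-hand side is continuous and the right-hand side is monotone.

Step 5: Still assuming $\cU(0)=0$, we solve \eqref{eq:rigid}. It shows that $G$ is concave, so $G(y)=y$ if and only if $y\le\delta$. For $s\in\cS$, we have $\cH_s(x)=x\,\cU(s)$ if and only if $x\le\Pi(s)$, because $\cU$ charges every interval $(0,\varepsilon)$. Therefore
\begin{equation}\label{eq:DL}
\Pi(s)=\delta/\cU(s)
\end{equation}
for almost every $s<r$, and for every $s<r$ by right-continuity. In particular $\Pi$ is strictly decreasing on $(0,r)$. The right derivative of $\cH_s$ at $x$ is $\cU\{y\in[0,s]:\Pi(s-y)>x\}$. At $x=\Pi(z)$ with $0<z<s$, it equals $\cU(s)-\cU(s-z)$. Let $G'$ be the right derivative of $G$. We obtain, for almost every $s<r$,
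\begin{equation}\label{eq:func}
1-\frac{\cU(s-z)}{\cU(s)}=G'\Big(\delta\,\frac{\cU(s)}{\cU(z)}\Big),\qquad0<z<s.
\end{equation}
Taking $z=s/2$, we see that $a=\cU(s/2)/\cU(s)\in(0,1)$ solves $1-a=G'(\delta/a)$. The left-hand side is strictly decreasing in $a$ and the right-hand side is nondecreasing, so the solution is unique. Write it as $2^{-\alpha}$ with $\alpha>0$. By continuity, $\cU(s/2)=2^{-\alpha}\cU(s)$ for all $s<r$. Taking next $z=s/4$ in \eqref{eq:func}, we find that $\cU(3s/4)/\cU(s)$ is also constant on $(0,r)$.

The positive continuous function $\omega(s)=s^{-\alpha}\cU(s)$ thus satisfies $\omega(s/2)=\omega(s)$ and $\omega(3s/4)=c'\omega(s)$ on $(0,r)$. By the first relation it is bounded away from $0$ and $\infty$, so $c'=1$. Since $\ln(4/3)/\ln2$ is irrational, $\omega$ is constant. Now $\Pi$ is integrable at $0$, so \eqref{eq:DL} gives $\alpha<1$, and $d=\lim_{s\to0}s/\cU(s)=0$. Hence $\cM(s)=c\,(s\wedge r)^{1-\alpha}$. Finally, the identity of Lemma \ref{lem:limit}-i) becomes $\delta\,\alpha\,\Gamma(\alpha)\Gamma(1-\alpha)=1$, that is $\delta_\alpha=\delta$.

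Step 6: Assume that $\cU(0)>0$. By \eqref{eq:pbar} and Step 1, $G(y)=y\wedge1$ and $\delta=1=\delta_0$. By \eqref{eq:norm}, $u_k(x)\to x$ for $x<\Pi(0)$. Using \eqref{eq:key}, Lemma \ref{lem:int}-i) and continuity in $x$, we get for almost every $s<r$
\[
\cH_s(x)=(x\,\cU(s))\wedge1\quad\text{for all }x\le\Pi(0)=1/\cU(0).
\]
Fix such an $s$. The choice $x=1/\cU(s)$ gives $\cH_s(x)=x\,\cU(s)$. Since $\cU$ has an atom at $0$, this forces $\Pi(s)\ge1/\cU(s)$. The choice $x=\Pi(0)$ then gives $\int_{[0,s]}\Pi(s-y)\,\cU(\dd y)=1\le\Pi(s)\cU(s)$. Hence
\begin{equation}\label{eq:flat}
\Pi(s-y)=\Pi(s)\quad\text{for $\cU$-almost every }y\in[0,s].
\end{equation}
Suppose that the support of $-\dd\Pi$ contains a point $z\in(0,r)$, and choose $s\in(z,2z\wedge r)$ for which \eqref{eq:flat} holds. The interval $(s-z,s)$ contains $z$, so it has positive $\cU$-measure by Lemma \ref{lem:limit}-iii). For $y$ in this interval, $s-y<z<s$ and thus $\Pi(s-y)>\Pi(s)$, a contradiction. So $\Pi$ is constant on $(0,r)$. As $d=0$, we have $\cM(s)=c\,(s\wedge r)$.

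We have shown that every limit point with $\Pi\not\equiv0$ satisfies $\cM(s)=c\,(s\wedge r)^{1-\alpha}$ for some $\alpha\in[0,1)$ with $\delta_\alpha=\delta$. The map $\alpha\mapsto\delta_\alpha$ is strictly decreasing, so $\alpha$ is the same for all of them, and Lemma \ref{lem:glue} applies.
\end{proof}

\begin{remark}
Relation \eqref{eq:DL} is the limit form of the hypothesis of Kevei \cite{Ke}, who also works with subsequential limits and solves it by a comparison argument. Here the stronger relation \eqref{eq:func} is available and can be solved directly.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:total}]
By Proposition \ref{prop:nec} we may assume $\RV{\alpha}$. Let $Y_t$ be $1/V_t$, $D_t$ or $m(D_t)$ according as $\alpha=0$, $0<\alpha<1$ or $\alpha=1$. Then $g(D_t)=g_\alpha(Y_t)$, and $Y_t/\kappa_\alpha(t)\tod Z_\alpha$ by Proposition \ref{prop:direct}. If $g_\alpha$ is regularly varying with index $\gamma\ge0$, the uniform convergence theorem \cite[Theorem 1.5.2]{BGT} yields
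\begin{equation}\label{eq:transfer}
g(D_t)/g_\alpha(\kappa_\alpha(t))\tod Z_\alpha^\gamma .
\end{equation}
So ii) implies i).

Assume i). The interior $J$ of the support of $Z_\alpha$ is an interval, and $w(z)=\P(Z_\alpha>z)$ is a decreasing homeomorphism from $J$ onto $(0,1)$. By \eqref{eq:quant}, for all but countably many $z\in J$,
\begin{equation}\label{eq:gq}
g_\alpha(z\kappa_\alpha(t))/\varphi(t)\to\chi(w(z)).
\end{equation}
Fix such a point $z_0$ with $\chi(w(z_0))>0$. Since $\kappa_\alpha$ is continuous and tends to $\infty$, the ratio $g_\alpha(zy)/g_\alpha(z_0y)$ has a positive finite limit as $y\to\infty$, for all but countably many $z>z_0$ in $J$. By the characterization theorem \cite[Theorem 1.4.1]{BGT}, $g_\alpha$ is regularly varying, with an index $\gamma\ge0$ since it is nondecreasing. By \eqref{eq:gq} at $z_0$, $\varphi(t)\sim c\,g_\alpha(\kappa_\alpha(t))$ for some $c>0$. By \eqref{eq:transfer}, $W$ has the law of $Z_\alpha^\gamma/c$, and $\gamma>0$ because $W$ is nondegenerate.
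\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:linear}]
Take $g(x)=x$. If $g_\alpha$ is regularly varying, there is $K$ such that $g_\alpha(2y)\le Kg_\alpha(y)$ for large $y$. For $\alpha=1$ this gives $m(Kx)\ge2m(x)$ for large $x$. For $\alpha=0$ it gives $\bar F(KQ(v))\le v/2<\bar F(Q(v)/2)/2$ for small $v$. Both contradict slow variation, so only $0<\alpha<1$ remains. The last assertion follows from $m(t)=o(t)$.
\end{proof}

\subsection{On the spread-out case}\label{sec:tv}

\begin{theorem}\label{thm:tv}
Assume that $F$ is spread out.
\begin{itemize}
\item[i)] $R_t$ converges in total variation if and only if $\RV{\alpha}$ holds for some $\alpha\in(0,1]$.
\item[ii)] $D_t/\varphi(t)$ converges in total variation to a nondegenerate limit for some $\varphi$ if and only if, for some $\alpha\in(0,1)$, $\cL(X/t\mid X>t)$ converges in total variation to the law $\alpha x^{-1-\alpha}\dd x$ on $(1,\infty)$. The pair $(R_t,D_t/t)$ then converges in total variation.
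\end{itemize}
\end{theorem}

\begin{remark}
The condition in ii) does not follow from regular variation. It fails, for instance, when $F$ has a density on $(0,1)$ and is purely atomic on $[1,\infty)$. By contrast, i) requires no local regularity of the tail.
\end{remark}

The proof rests on the following approximation.

\begin{lemma}\label{lem:tv}
If $F$ is spread out and $\RV{\alpha}$ holds with $0<\alpha\le1$, then $\|\cL(A_t,D_t)-\mu_t\|\to0$, where
\[
\mu_t(\dd a,\dd x)=\alpha U(t)\,t^{-\alpha}(t-a)^{\alpha-1}\mathbf 1_{\{0<a<x\wedge t\}}\,\dd a\,F(\dd x).
\]
\end{lemma}

\begin{proof}
Let first $\alpha<1$, and let $\nu_t$ be the measure $B\mapsto U(tB)/U(t)$ on $[0,1]$. By regular variation of $U$, it converges weakly to $\nu(\dd y)=\alpha y^{\alpha-1}\dd y$. We show that it converges in norm. Choose $c_n$ with $n\bar F(c_n)\to1$. By Theorem \ref{thm:known}-iii), $S_n/c_n$ converges in total variation to a stable variable $\Sigma$. Fix $\varepsilon\in(0,1)$. For large $t$ and $\varepsilon U(t)\le n\le U(t)/\varepsilon$, the ratio $c_n/t$ stays in a fixed compact subset of $(0,\infty)$. Since $\Sigma$ has a density, the laws of $c\Sigma$ for $c$ in this subset form a norm-compact set, and so does their closed convex hull. The contribution of these $n$ to $\nu_t=U(t)^{-1}\sum_n\cL(S_n/t)|_{[0,1]}$ is thus within $o(1)$ of a fixed norm-compact set. Since $\P(S_n\le t)\le(1-\bar F(t))^n$, the other $n$ contribute a mass of at most $\varepsilon+\delta_\alpha^{-1}e^{-\delta_\alpha/\varepsilon}+o(1)$. As $\varepsilon$ is arbitrary, $(\nu_{t_k})$ is totally bounded for every $t_k\to\infty$. Hence $\|\nu_t-\nu\|\to0$.

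By \eqref{eq:law}, the restrictions of $\cL(A_t,D_t)$ and $\mu_t$ to $\{a>\varepsilon t\}$ differ in norm by at most $U(t)\bar F(\varepsilon t)\|\nu_t-\nu\|$, which tends to $0$. The masses they give to $\{a\le\varepsilon t\}$ have upper limits that vanish as $\varepsilon\to0$. For the first measure this follows from Theorem \ref{thm:known}-i). For the second, the mass is at most $\alpha(1-\varepsilon)^{\alpha-1}U(t)m(\varepsilon t)/t$, and $U(t)m(\varepsilon t)/t\to\delta_\alpha\varepsilon^{1-\alpha}/(1-\alpha)$. This settles the case $\alpha<1$.

Let now $\alpha=1$ and $z\in[0,h]$, with $h$ as in Theorem \ref{thm:known}-ii). Conditioning on $S_n$ gives
\[
\|\cL(A_{t+z},D_{t+z})-\cL(A_t,D_t)\|\le\|\cL(S_n-z)-\cL(S_n)\|+2\P(S_n>t).
\]
By Theorem \ref{thm:known}-iv), the left-hand side tends to $0$. Moreover $(A_{t+z},D_{t+z})=(A_t+z,D_t)$ outside an event of probability at most $U(t+h)-U(t)\to0$. Averaging over $z$,
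\[
\|\cL(A_t+h\xi,D_t)-\cL(A_t,D_t)\|\to0 .
\]
Let $E_t=\{(a,x):h\le a\le t/2,\ a<x\}$. On $E_t$, by \eqref{eq:law}, the law of $(A_t+h\xi,D_t)$ has density $(U(t-a+h)-U(t-a))/h$ with respect to $\dd a\,F(\dd x)$. By \eqref{eq:black} this density is $(1+o(1))/m(t)$ uniformly, and so is the density $U(t)/t$ of $\mu_t$. The $\dd a\,F(\dd x)$-measure of $E_t$ is $m(t/2)-m(h)\sim m(t)$, and $\mu_t$ has total mass $U(t)m(t)/t\to1$. So both measures give mass $o(1)$ to the complement of $E_t$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tv}]
Let $F_t$ be the measure $B\mapsto U(t)F(tB)$ on $(0,\infty)$. Under $\RV{\alpha}$ with $0<\alpha<1$, it converges vaguely to $\delta_\alpha\alpha x^{-1-\alpha}\dd x$.

i) By Theorem \ref{thm:age}, some $\RV{\alpha}$ is necessary. If $\alpha=0$, the limit is $0$ while $\P(R_t=0)\to0$ by Proposition \ref{prop:direct}-i), so there is no convergence in total variation. Let $\alpha>0$. The image of $\mu_t$ under $(a,x)\mapsto a/x$ has density
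\[
q_t(\rho)=\int_{(0,1/\rho)}\alpha x(1-\rho x)^{\alpha-1}F_t(\dd x),\qquad0<\rho<1.
\]
If $\alpha=1$, then $q_t(\rho)\to1$ by \eqref{eq:trunc}. If $\alpha<1$, vague convergence gives
\[
\liminf_{t\to\infty}q_t(\rho)\ge\delta_\alpha\alpha^2\int_0^{1/\rho}x^{-\alpha}(1-\rho x)^{\alpha-1}\dd x=\alpha\rho^{\alpha-1}.
\]
Since $\int_0^1q_t(\rho)\dd\rho\to1$, Scheff\'e's argument shows in both cases that $q_t$ converges to $\alpha\rho^{\alpha-1}$ in $L^1(0,1)$. Lemma \ref{lem:tv} concludes.

ii) Suppose that $D_t/\varphi(t)$ converges in total variation to a nondegenerate limit. By Corollary \ref{cor:linear}, $\RV{\alpha}$ holds with $0<\alpha<1$ and $\varphi(t)\sim ct$. The limit has a density and dilations act continuously on $L^1$, so $D_t/t$ also converges in total variation. By \eqref{eq:law2}, its law coincides on $(1,\infty)$ with $p(t)\cL(X/t\mid X>t)$. The stated condition follows.

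Conversely, this condition implies $\RV{\alpha}$. Applied at time $\varepsilon t$, it shows that $F_t$ converges in norm on $(\varepsilon,\infty)$, for every $\varepsilon>0$. By Lemma \ref{lem:tv}, $\cL(A_t/t,D_t/t)$ is within $o(1)$ of $\alpha(1-a)^{\alpha-1}\mathbf 1_{\{0<a<x\wedge1\}}\dd a\,F_t(\dd x)$, so it converges in norm on $\{x>\varepsilon\}$. By Theorem \ref{thm:known}-i), the limiting mass of $\{x\le\varepsilon\}$ vanishes as $\varepsilon\to0$. Hence $(A_t/t,D_t/t)$ converges in total variation, and so does $(R_t,D_t/t)$.
\end{proof}

\end{document}
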